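# Beamforming by dimension counting: an elementary proof of the Li–Ma secrecy-rate theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Ma showed that a semidefinite relaxation of artificial-noise-aided secrecy-rate maximization is tight and has a rank-one solution, both for known eavesdropper channels and for channels known only up to a bounded error. We prove both statements in about a page. The rank bound holds because one homogeneous linear equation in two unknowns has a nonzero solution. Tightness follows by comparing a product with its largest factor. The multipliers in the robust problem come from the parallelogram law. The proof uses no duality, no constraint qualification, no formula for the beamformer and no quoted S-lemma.

## 1. The theorem

The data are:

- a legitimate channel $h\in\mathbb C^n$;
- a family $\mathcal G$ of eavesdropper channels, which are complex matrices with $n$ rows and possibly different numbers of columns;
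- a power budget $P>0$, matrices $\Phi_l\succeq0$ and numbers $\rho_l\ge0$, for $l=1,\dots,L$.

The variables are the information covariance $W$, the artificial-noise covariance $\Sigma$ and a scalar $\beta$. Each problem below maximizes
$$
f(W,\Sigma,\beta)=\log_2\Big(1+\frac{h^HWh}{1+h^H\Sigma h}\Big)-\log_2\beta
$$
subject to
$$
W,\Sigma\succeq0,\qquad \beta\ge1,\qquad \operatorname{Tr}(W+\Sigma)\le P,\qquad \operatorname{Tr}\big(\Phi_l(W+\Sigma)\big)\le\rho_l\quad\text{for all }l,
$$
and to a leakage constraint. Write $U_G=I+G^H\Sigma G\succ0$.

The **secrecy-rate problem** (S) has the leakage constraint
$$
\det\big(I+U_G^{-1}G^HWG\big)\le\beta\qquad\text{for all }G\in\mathcal G. \tag{S}
$$
Its **relaxation** (R) has instead
$$
G^HWG\preceq(\beta-1)U_G\qquad\text{for all }G\in\mathcal G. \tag{R}
$$

With perfect channel knowledge, $\mathcal G=\{G_1,\dots,G_K\}$. In the worst-case robust model,
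$$
\mathcal G=\bigcup_{k=1}^K\{\bar G_k+\Delta:\ \|\Delta\|_F\le\varepsilon_k\},\qquad \varepsilon_k>0. \tag{1}
$$
For this model Li and Ma use a **finite relaxation** (T), with extra variables $t_1,\dots,t_K\ge0$. Writing $M=(\beta-1)\Sigma-W$, its leakage constraint is
$$
T_k(t_k):=\begin{bmatrix}(\beta-1-t_k)I+\bar G_k^HM\bar G_k&\bar G_k^HM\\ M\bar G_k&M+t_k\varepsilon_k^{-2}I\end{bmatrix}\succeq0\qquad\text{for all }k. \tag{T}
$$

**Theorem.**

**(a)** *For any family $\mathcal G$, problem (R) has an optimal solution with $\operatorname{rank}W\le1$. This solution is also optimal for (S), so the two problems have the same value.*

**(b)** *For the family (1), a triple $(W,\Sigma,\beta)$ is feasible for (R) if and only if it is feasible for (T) with suitable $t_k$. Hence (a) holds with (T) in place of (R).*

Part (a) for finite $\mathcal G$ is Theorem 1 of Li and Ma [1]. The last sentence of (b) is their Theorem 2.

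## 2. Earlier proofs and what is new

**The original proof.** The argument of [1] has three components.

1. The constraints (S) and (R) are compared through $\det(I+A)\ge1+\operatorname{Tr}A$ for $A\succeq0$, its equality case, and $\operatorname{Tr}A\ge\lambda_{\max}(A)$.
2. The rank bound is read off the Karush–Kuhn–Tucker (KKT) conditions of an auxiliary power-minimization program. A constraint qualification is assumed, and Section 4 shows that it can fail.
3. The passage to (T) quotes a theorem of Luo, Sturm and Zhang [2] on robust quadratic matrix inequalities.

**The simplest alternative I know.** In work on joint radar and communication, X. Liu et al. [3, Theorem 1 and eq. (33)] replace a covariance $W$ by $ww^H$, where
$$
w=(h^HWh)^{-1/2}\,Wh. \tag{2}
$$
This preserves $h^HWh$, and Cauchy–Schwarz gives $ww^H\preceq W$. The construction is now standard in secure beamforming. For example, Rajabi et al. [4] combine it with a matrix leakage constraint in a related problem with known channels.

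Substituting (2) for component 2 gives a KKT-free proof of the theorem, which I call the *closed-form route*. I have not seen it written out for this exact theorem, but I regard it as known and take it as the benchmark.

**What is new.** The contribution is a complete proof of both theorems in which each component is reduced to an elementary observation.

| Task | Li–Ma | Closed-form route | This paper |
|---|---|---|---|
| Rank at most one | Auxiliary program, Lagrangian, KKT conditions | Formula (2), Cauchy–Schwarz, separate case $h^HWh=0$ | Dimension count at a least-power optimum |
| (S) versus (R) | Whitening, two trace inequalities, separate converse | As in Li–Ma | Whitening, then product versus maximum |
| (R) versus (T) | Luo–Sturm–Zhang theorem, quoted | As in Li–Ma | Parallelogram law |

The only prerequisites are compactness and the spectral theorem. For known channels alone, the saving over the closed-form route is modest, and (2) remains the convenient way to compute a beam. The larger saving is in the robust theorem, where the proof stays short although it imports no result from optimization.

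**Credit for the ingredients.** Choosing an optimum of least power is the idea of [1]. L. Liu, Zhang and Chua [5, Proposition 4.1] remove signal components that the legitimate receiver cannot hear, locating them through an optimal dual solution. Step 2 below joins these two ideas, and then no dual solution is needed.

In Step 4, testing against rank-one perturbations is standard in robust optimization. The resulting statement about two Hermitian forms is the complex S-lemma (see [6] for a survey). The phase rotation that proves it is a classical device, which I recall from the Krein–Šmul'jan theorem on indefinite inner products (see [7, Chapter II]). It is given in full below.

## 3. Proof

### Part (a)

**Step 1: choose an optimum of least power.** The feasible set of (R) is closed and contains $(0,0,1)$, where $f=0$. Its subset on which $f\ge0$ is compact, since there $\operatorname{Tr}(W+\Sigma)\le P$ and $\beta\le1+P\|h\|^2$. As $f$ is continuous, the optimal solutions form a nonempty compact set. Choose one, $(W,\Sigma,\beta)$, with least $\operatorname{Tr}(W+\Sigma)$.

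**Step 2: count dimensions.** Suppose $\operatorname{rank}W\ge2$. Then the range of $W$ contains a unit vector $z$ with $h^Hz=0$. If $\delta$ is the least positive eigenvalue of $W$, then
$$
0\preceq W-\delta zz^H\preceq W .
$$
Replacing $W$ by $W-\delta zz^H$ therefore preserves every constraint of (R). It leaves $f$ unchanged and lowers the power by $\delta$, a contradiction. So $\operatorname{rank}W\le1$.

**Step 3: compare a product with its largest factor.** For any $W,\Sigma\succeq0$ and any $G$, the matrix $I+U_G^{-1}G^HWG$ is similar to the Hermitian matrix
$$
I+U_G^{-1/2}\,G^HWG\,U_G^{-1/2}.
$$
Its eigenvalues $a_i$ are at least $1$, and at most $\operatorname{rank}W$ of them exceed $1$. The two leakage constraints at $G$ read
$$
\text{(S): }\ \prod_i a_i\le\beta,\qquad\qquad \text{(R): }\ \max_i a_i\le\beta .
$$
The first implies the second, and they coincide when $\operatorname{rank}W\le1$. Thus the feasible set of (S) lies inside that of (R) and contains the optimum chosen in Step 1. That point is therefore optimal for (S). ∎

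### Part (b)

**Step 4: find the multipliers.** Fix $(W,\Sigma,\beta)$ and one ball in (1), and drop the index $k$. For $x=(u,v)$ define two Hermitian forms
$$
p(x)=\|u\|^2-\varepsilon^{-2}\|v\|^2,\qquad
q(x)=(\beta-1)\|u\|^2+(\bar Gu+v)^HM(\bar Gu+v).
$$
Expanding gives $x^HT(t)x=q(x)-t\,p(x)$.

Constraint (R) at $G=\bar G+\Delta$ says that $q(u,\Delta u)\ge0$ for all $u$. As $\Delta$ ranges over $\|\Delta\|_F\le\varepsilon$, the vector $v=\Delta u$ ranges exactly over $\|v\|\le\varepsilon\|u\|$: for $u\ne0$, take $\Delta=vu^H/\|u\|^2$. So we must show that
$$
q\ge0\ \text{ wherever }p\ge0
\quad\Longleftrightarrow\quad
q\ge tp\ \text{ everywhere, for some }t\ge0 .
$$

The implication $\Leftarrow$ is immediate. For $\Rightarrow$, put
$$
t=\inf\{q(x):p(x)=1\}\in[0,\infty).
$$
By scaling, it suffices to prove $q(y)\ge tp(y)$ when $p(y)$ is $1$, $0$ or $-1$. The first case is the definition of $t$, and the second is the hypothesis.

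Let $p(y)=-1$, and take any $x$ with $p(x)=1$. Choose $\omega\in\mathbb C$ with $|\omega|=1$ and $\operatorname{Re}(\omega\,x^HJy)=0$, where $J$ is the matrix of $p$. Then $p(x\pm\omega y)=p(x)+p(y)=0$, so
$$
0\le q(x+\omega y)+q(x-\omega y)=2q(x)+2q(y).
$$
Taking the infimum over $x$ gives $q(y)\ge-t=tp(y)$.

Applying this to each ball shows that (R) and (T) have the same feasible triples. They also have the same objective. ∎

## 4. Complements

The proof also gives the claims that accompany the theorems in [1].

**Fixed $\beta$ ([1, Remark 4]).** The theorem holds with $\beta\ge1$ held fixed in all three problems. The feasible set of (R) is then compact and contains $W=\Sigma=0$, so a least-power optimum exists. Steps 2–4 never change $\beta$.

**The recovery programs ([1, Corollaries 1 and 2]).** Let $(\bar W,\bar\Sigma,\beta^\star)$ be optimal for (R) or (T), with value $f^\star$. Li and Ma fix $\beta=\beta^\star$, drop the constraint $\operatorname{Tr}(W+\Sigma)\le P$, add the constraint
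$$
h^H(W+\mu\Sigma)h+\mu\ge0,\qquad \mu=1-\beta^\star2^{f^\star},
$$
and minimize $\operatorname{Tr}(W+\Sigma)$. They claim that every minimizer has $\operatorname{rank}W\le1$ and, together with $\beta^\star$, is optimal for (S).

By Step 4 it suffices to treat (R). The added constraint says exactly that $f(W,\Sigma,\beta^\star)\ge f^\star$. Since $(\bar W,\bar\Sigma)$ is feasible and has power at most $P$, restoring the power constraint changes neither the infimum nor the minimizers. The minimizers are therefore the least-power optima of (R) with $\beta=\beta^\star$. They exist by compactness, and Steps 2 and 3 apply to each of them.

**KKT multipliers need not exist.** The following instance is allowed in [1]. Take $n=2$ and $K=L=1$, with
$$
h=e_1+e_2,\qquad G_1=e_2,\qquad P=1,\qquad \Phi_1=e_2e_2^H,\qquad \rho_1=0 .
$$
The constraints force $W$ and $\Sigma$ to be multiples of $e_1e_1^H$. Hence the unique optimum is $(W,\Sigma,\beta)=(e_1e_1^H,0,1)$, and it also solves the auxiliary power minimization.

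The KKT conditions used in [1] would give scalars $a,\eta,\lambda$ with
$$
\big(I+a\,G_1G_1^H+\eta\,\Phi_1\big)W=\lambda\,hh^HW .
$$
Applying both sides to $e_1$ gives $e_1=\lambda(e_1+e_2)$, which is impossible. So the constraint qualification assumed in that proof is a real restriction. The proof in Section 3, like the closed-form route, does not need it.
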